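# The integral Chow ring of the stack of hyperelliptic curves in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertin computed the Picard group of the stack $\mathcal H_g$ of smooth hyperelliptic curves in characteristic 2, and asked for the Chow ring when $g=2$. We compute the integral Chow ring of $\mathcal H_g$ for every $g\ge2$ over every field. In characteristic $p$ it differs from the characteristic zero ring exactly when $p$ divides $g(g+1)(2g+1)$.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$, let $g\ge 2$, and put $m=g+1$. Let $\mathcal H_g$ be the stack of smooth hyperelliptic curves of genus $g$ over $k$. Chow rings have integer coefficients, as in [EG1]. A subscript $(\ell)$ means tensoring with $\mathbb Z_{(\ell)}$.

The universal curve is a flat double cover $\psi:C\to P$ of a smooth genus zero curve $\pi:P\to\mathcal H_g$ [LK]. Put $\omega=\omega_\pi$ and $L=(\psi_*\mathcal O_C/\mathcal O_P)^{-1}$. The line bundle $L$ has relative degree $m$.

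For **$g$ even**, put $c_i=c_i(\pi_*(L\otimes\omega^{g/2}))$ and
$$R=\mathbb Z[c_1,c_2],\qquad I_0=\big(2(2g+1)c_1,\ g(g-1)c_1^2-4g(g+1)c_2\big).$$
For **$g$ odd**, put $\tau=c_1(\pi_*(L\otimes\omega^{m/2}))$, $c_i=c_i(\pi_*\omega^{-1})$ and
$$R=\mathbb Z[\tau,c_2,c_3]/(2c_3),\qquad I_0=\big(4(2g+1)\tau,\ 8\tau^2-2g(g+1)c_2\big).$$

### Previous results

For $p=2$, Bertin [B, Théorèmes 4.2 and 5.2] presented $\mathcal H_g$ as a quotient stack. He proved that $\operatorname{Pic}\mathcal H_g=CH^1(\mathcal H_g)$ is cyclic, of order $4g+2$ for even $g$ and $8g+4$ for odd $g$. This extended work of Arsie and Vistoli [AV]. In [B, Remarque 5.5] he asked for the Chow ring of $\mathcal H_2=\mathcal M_2$ when $p=2$.

The presentation $CH^*(\mathcal H_g)=R/I_0$ is due to:

- Vistoli [V] for $g=2$, stated for $p\ne2,3$;
- Edidin and Fulghesu [EF] for even $g$, stated for $p=0$ or $p>2g$;
- Di Lorenzo [DL], following Fulghesu and Viviani [FV], for odd $g$, stated for $p\neq2$.

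Zeng [Z] recently computed $K_0(\mathcal H_g)$ for $p=0$, and observed that cubes of quadratic forms give an extra relation in $K_0(\mathcal H_2)$ when $p=3$. To my knowledge, the Chow ring in characteristic 2 has not been determined for any $g\ge2$.

### New results

Put $(\sigma,\delta)=(c_1,\,c_1^2-4c_2)$ for even $g$, and $(\sigma,\delta)=(2\tau,\,-c_2)$ for odd $g$. Define $\rho_1,\dots,\rho_g$ by
$$1+\sum_{i=1}^g\rho_iz^i=\prod_{s=1}^g(1+w_s^2z),\qquad w_s=\tfrac12\big(\sigma+(2s-m)\sqrt\delta\big).$$
Each $\rho_i$ is an integer polynomial of degree $2i$ in $c_1,c_2$, respectively $\tau,c_2$. Up to sign and multiples of $c_3$, it is $c_{2i}(\mathbb E\oplus\mathbb E^\vee)$, where $\mathbb E$ is the Hodge bundle (see §2).

**Theorem A.** *We have $CH^*(\mathcal H_g)=R/I$, where $I=I_0$ if $p=0$. If $p>0$, then $I$ is generated by $I_0$, by the classes*
$$(p^{2i}-1)\rho_i\qquad(1\le i\le g),$$
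*and, when $p=2$, by the following further classes:*

- *for even $g$: the class $(2g+1)c_1c_2$, and also $(g+1)(2g+1)c_2^{g/2+1}$ if $g$ is a power of $2$;*
- *for odd $g$: the classes $c_3$ and $(2g+1)\tau c_2$.*

The next theorem gives the structure of this ring. Here $\varphi$ is Euler's function.

**Theorem B.** *Let $p>0$. Then $CH^*(\mathcal H_g)[1/p]=(R/I_0)[1/p]$, and $CH^*(\mathcal H_g)_{(p)}$ is the following ring.*

**(a)** *Let $p$ be odd and $v=v_p(g(g+1)(2g+1))$. The ring is $\mathbb Z_{(p)}$ if $v=0$. Otherwise it is*
$$\mathbb Z_{(p)}[\sigma]\big/\big(p^v\sigma,\ \ p^{v-j}\sigma^{\varphi(p^j)}\ (1\le j\le v)\big)\qquad\text{if }p\mid 2g+1,$$
$$\mathbb Z_{(p)}[\delta]\big/\big(p^v\delta,\ \ p^{v-j}\delta^{\varphi(p^j)/2}\ (1\le j\le v)\big)\qquad\text{if }p\mid g(g+1).$$

**(b)** *Let $p=2$, $g$ even and $v=v_2(g)$. The ring is*
$$\mathbb Z_{(2)}[c_1,c_2]\big/\big(2c_1,\ \ c_1c_2,\ \ 2^{v-j}c_2^{2^j}\ (0\le j\le v-2),\ \ c_1^{2^v}-2c_2^{2^{v-1}},\ \ c_2^{\min(2^v,\,g/2+1)}\big).$$

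**(c)** *Let $p=2$, $g$ odd, $q=(g^2-1)/4$ and $v=v_2(q)$. The ring is*
$$\mathbb Z_{(2)}[\tau,c_2]\big/\big(4\tau,\ \ 2(g+1)c_2,\ \ \tau^2+qc_2,\ \ \tau c_2,\ \ 2^{v-j}c_2^{2^j}\ (1\le j\le v)\big).$$

Bertin's Picard group theorem for $g\geq2$ is the degree one part of the case $p=2$. The first line of the following table answers his question.

**Corollary C.** *Put $\lambda_i=c_i(\mathbb E)$. Then $CH^*(\mathcal M_2)=\mathbb Z[\lambda_1,\lambda_2]/I$, with $I$ as follows.*

| $p$ | generators of $I$ |
|---|---|
| $2$ | $10\lambda_1,\ \ 3(\lambda_1^2-2\lambda_2),\ \ 5\lambda_1\lambda_2,\ \ 15\lambda_2^2$ |
| $3$ | $10\lambda_1,\ \ 4(\lambda_1^2-2\lambda_2)$ |
| $5$ | $10\lambda_1,\ \ 12(\lambda_1^2-2\lambda_2),\ \ 24\lambda_2^2$ |
| otherwise | $10\lambda_1,\ \ 12(\lambda_1^2-2\lambda_2)$ |

**Corollary D.** *The presentation $CH^*(\mathcal H_g)=R/I_0$ holds if and only if $p=0$ or $p\nmid g(g+1)(2g+1)$.*

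Thus the hypotheses quoted above need correcting. One must exclude $p=5$ in [V], $p=2g+1$ in [EF], and the odd primes dividing $g(g+1)(2g+1)$ in [DL]. The reason is that a polynomial such as $(x^p-t)(x-1)$ over $k(t)$ has a multiple root but no square factor. The maps $(f,h)\mapsto f^2h$ therefore need not form an envelope of the discriminant. Remark 7.2 confirms the failure for $g=2$, $p=5$ by a short independent argument.

The strategy of excising the discriminant by means of an envelope is Vistoli's. We construct an envelope that is valid over imperfect fields and for wild double covers. We then determine its relations by evaluating a localization formula at three integer points. The proof does not assume the earlier Chow ring computations.

## 2. Reduction to a torus

The stack of pairs $(P,L)$, with $P$ a smooth genus zero curve and $\deg L=m$, is $BG$ for $G=\operatorname{Aut}(\mathbb P^1,\mathcal O(m))$. For even $g$, the degree one bundle $L\otimes\omega^{g/2}$ identifies $G$ with $GL_2$. For odd $g$, the degree zero bundle $L\otimes\omega^{m/2}$ identifies $G$ with $\mathbb G_m\times PGL_2$. We also write $(P,L)$ for the model pair $(\mathbb P^1,\mathcal O(m))$.

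Define a representation $W$ of $G$, parametrizing curves in the total space of $L$, as follows.

- If $p\ne2$, let $W=H^0(L^2)$. The section $B$ gives the curve $y^2=B$.
- If $p=2$, let $W=H^0(L)\oplus H^0(L^2)$. The pair $(A,B)$ gives the curve $y^2+Ay=B$.

Let $X\subset W$ be the open set of smooth curves, and let $\Delta=W\setminus X$.

For a family of hyperelliptic curves, consider the sequence
$$0\to\mathcal O_P\to\psi_*\mathcal O_C\to L^{-1}\to0.$$
If $p\neq2$, the trace splits it, and $\mathcal H_g=[X/G]$ [AV]. If $p=2$, choosing a splitting is the same as choosing an equation $y^2+Ay=B$. Since $R^1\pi_*L=0$, the splittings form a torsor under the vector bundle $\pi_*L$. This torsor is $[X/G]\to\mathcal H_g$, which gives Bertin's presentation $\mathcal H_g=[X/(H^0(L)\rtimes G)]$.

In both cases, homotopy invariance and excision give
$$CH^*(\mathcal H_g)=CH_G^*(X)=CH^*(BG)\big/\operatorname{im}\big(CH^G_*(\Delta)\to CH_G^*(W)\big).\tag{1}$$

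**Lemma 2.1.** *The classes of §1 define a surjection $R\to CH^*(BG)$. Let $I$ be the kernel of $R\to CH^*(\mathcal H_g)$. For odd $g$, we have $c_3\in I$ if $p=2$, and $I\subset2R$ if $p\ne2$.*

*Proof.* The even case is standard, so let $g$ be odd. We use the description of $BPGL_2$ by plane conics (compare [P] and [DL, §1]).

The rank three bundle $\mathcal F=\pi_*\omega^{-1}$ embeds $P$ as a conic. By adjunction, the equation of the conic is a section of $\operatorname{Sym}^2\mathcal F\otimes\det\mathcal F^{-1}$. Conversely, such a section with smooth zero locus identifies $\mathcal O(1)$ with $\omega^{-1}$ on that locus. Hence $BG$ is open in a vector bundle over $B(\mathbb G_m\times GL_3)$, and $\tau,c_1,c_2,c_3$ generate its Chow ring.

The group $PGL_2$ has no nontrivial characters, so $\det\mathcal F$ is trivial and $c_1=0$. If $p\ne2$, the conic identifies $\mathcal F$ with its dual, so $2c_3=0$. If $p=2$, the squares of linear forms span a rank two subrepresentation of $\mathcal F$. The quotient is trivial, so $c_3=0$.

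Now let $p\ne2$, and work over $\bar k$. The Klein four-group in $PGL_2$ acts on $\mathcal F$ through its three nontrivial characters, with eigenvectors $x_0x_1$ and $x_0^2\pm x_1^2$. Together with $\{\pm1\}\subset\mathbb G_m$, it fixes
$$B=\prod_{i=1}^{m/2}\big((x_0^2+x_1^2)^2-s_i(x_0x_1)^2\big).$$
For general $s_i$ this form lies in $X$. Restricting to this point gives a homomorphism
$$CH^*(\mathcal H_g)\to CH^*(B\mu_2^3)/2=\mathbb F_2[t,u,w].$$
It sends $\tau,c_2,c_3$ to $t$, $u^2+uw+w^2$, $uw(u+w)$. These elements are algebraically independent, because $u$ and $w$ are integral over the ring they generate. Hence $I\subset2R$. ∎

For odd $g$, the lemma shows that $I$ is determined by its image $\bar I$ in $R/(c_3)=\mathbb Z[\tau,c_2]$. If $p=2$, then $I=\bar I+(c_3)$. If $p\ne2$, then $I\subset 2R=2\mathbb Z[\tau,c_2]$, so $I=\bar I$. **From now on we set $c_3=0$**, and keep the names $R$, $I$, $I_0$.

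Let $T\subset G$ be the torus fixing $\infty$ and $0$. Let $a$ and $\alpha$ be the weights of $L$ and $\omega$ at $\infty$. Then
$$S:=CH^*(BT)=\mathbb Z[a,\alpha].$$
The weights of $L$ and $\omega$ at $0$ are $a+m\alpha$ and $-\alpha$. Write $f\mapsto f^\dagger$ for the involution $(a,\alpha)\mapsto(a+m\alpha,-\alpha)$.

For even $g$, we have $S=\mathbb Z[t_1,t_2]$, where $t_1=a+\frac g2\alpha$ and $t_2=t_1+\alpha$ are the Chern roots defining $c_1,c_2$. For odd $g$, we have $S=\mathbb Z[\tau,\alpha]$, with $\tau=a+\frac m2\alpha$ and $c_2=-\alpha^2$. In both cases $R$ is the ring of $\dagger$-invariants in $S$, and
$$\sigma=2a+m\alpha,\qquad\delta=\alpha^2.$$
By (1), $I$ is the image of $CH_*^G(\Delta)$ in $S$.

Finally, $\omega_C=\psi^*(L\otimes\omega)$ gives $\mathbb E=\pi_*(L\otimes\omega)$. The weights of $\mathbb E$ are $w_s=a+s\alpha$ for $1\le s\le g$. They are permuted by $\dagger$, so $\rho_i\in R$.

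## 3. An envelope of $\Delta$

Write $\operatorname{Div}^r(P)\cong\mathbb P^r$ for the scheme of effective divisors of degree $r$. If $p>0$, let $F:P\to P'$ be the relative Frobenius, and let $L'$ be the Frobenius twist of $L$. Thus $F^*L'=L^p$.

Suppose $p=2$. Then $Q=F_*\mathcal O_P/\mathcal O_{P'}$ is a line bundle of degree $-1$, and differentiation identifies $F^*Q$ with $\omega$. Put $M=L'\otimes Q$, a line bundle of degree $g$. The sequence $0\to L'\to F_*L^2\to M\to0$ gives a surjection
$$H^0(L^2)\to H^0(M),\qquad B\mapsto\bar B,$$
with $F^*\bar B=dB$. By the Jacobian criterion, the geometric singular points of $y^2+Ay=B$ are given by
$$A=0,\qquad y^2=B,\qquad y\,dA=dB.\tag{2}$$

We use three kinds of $G$-schemes over $W$.

**The schemes $Z_r$, for $1\le r\le m$.** If $p\ne2$, let
$$Z_r=\{(D,B)\in \operatorname{Div}^r(P)\times W: B|_{2D}=0\}.$$
If $p=2$, let $Z_r$ parametrize tuples $(D,h,A,B)$ with $D\in\operatorname{Div}^r(P)$, $h\in H^0(L|_D)$, and
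$$A|_D=0,\qquad B|_{2D}=\tilde h^2+A\tilde h.$$
Here $\tilde h$ is a lift of $h$ to $2D$. The right side does not depend on the lift.

**The schemes $Y_r$, for $p>0$.** These are subschemes of $\operatorname{Div}^r(P')\times W$:
$$Y_r=\{(E,B):B|_{F^*E}=0\}\qquad(p\text{ odd},\ 1\le r\le 2m/p),$$
$$Y_r=\{(E,A,B):A|_{F^*E}=0,\ \bar B|_E=0\}\qquad(p=2,\ 1\le r\le m/2).$$

**The subrepresentation $W_0=\{A=0\}$, for $p=2$.**

**Lemma 3.1.** *All these schemes are proper over $W$ and map into $\Delta$. Each $Z_r$ and $Y_r$ is an iterated affine bundle over the corresponding $\operatorname{Div}^r$.*

*Proof.* For $p\ne2$ the images clearly lie in $\Delta$. For $p=2$ this follows from (2). In the case of $W_0$, we use that $\bar B$ has a zero because $\deg M>0$.

In the given ranges of $r$, all the restriction maps on global sections are surjective. Hence $Y_r$, and $Z_r$ for $p\ne2$, are vector subbundles of $\operatorname{Div}^r\times W$.

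It remains to treat $Z_r$ for $p=2$. The triples $(D,h,A)$ form a vector bundle over $\operatorname{Div}^r$. Over it, the choices of $B$ form a torsor under $H^0(L^2(-2D))$.

For properness, give $h,A,B$ degrees $1,1,2$. The equations of $Z_r$ are homogeneous. At a geometric point with $A=B=0$, the section $\tilde h^2$ vanishes on $2D$, so $h=0$. Thus the coordinates of $h$ are nilpotent modulo those of $A$ and $B$. By the graded Nakayama lemma, $Z_r\to\operatorname{Div}^r\times W$ is finite. ∎

**Proposition 3.2.** *Let $K/k$ be a field extension. Every $K$-point of $[\Delta/G]$ lifts to one of the stacks $[Z_r/G]$, $[Y_r/G]$, $[W_0/G]$. If $K$ is perfect, it lifts to some $[Z_r/G]$.*

*Proof.* Such a point is a pair $(P,L)$ over $K$, with sections defining a nonsmooth curve. The conic $P$ need not have a rational point, but it has an effective divisor of degree two.

Suppose $p>0$. Let $x\in P$ be a closed point, and let $E=F(x)$ with its reduced structure. The residue field of $E$ is the subfield $K\cdot K(x)^p$ of $K(x)$. It equals $K(x)$ exactly when $x$ is separable over $K$. The divisor $F^*E$ is supported at $x$ and has degree $p\deg E$. Therefore
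$$F^*E=px\ \text{ if $x$ is separable},\qquad F^*E=x\ \text{ otherwise}.\tag{3}$$

*Case $p\ne2$.* If $B=0$, any effective divisor of degree two gives a lift to $Z_2$. Otherwise $\operatorname{div}B$ is not étale. Either it contains $2x$ for some closed point $x$, which gives a lift to $Z_{\deg x}$, or it contains an inseparable point. In the second case $K$ is imperfect, and (3) gives a lift to some $Y_r$.

*Case $p=2$.* We begin with an observation. Suppose $x$ is separable of degree at most $m$, and (2) has a solution $h\in L|_x$ rational over $K(x)$. Then $B-\tilde h^2-A\tilde h$ and its differential vanish at $x$. Since $x$ is separable, this section vanishes on $2x$. So $(x,h,A,B)$ is a lift to $Z_{\deg x}$.

Let $K$ be perfect. There is a point $x$ of degree at most $m$ below a singular point. If $A\ne0$, any point below a singular point will do, because it is a zero of $A$. If $A=0$ and $\bar B\neq0$, take the point above a zero of $\bar B$. If $A=\bar B=0$, take any point of degree at most two. The square root of $B(x)$ is rational over the perfect field $K(x)$, so the observation applies.

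Now let $K$ be arbitrary. If $A=0$, the point lies in $W_0$. Otherwise choose $x$ below a singular point. Then $A(x)=0$ and $\deg x\le m$.

- If $dA(x)\ne0$, then $\operatorname{div}A$ is étale at $x$, so $x$ is separable. The solution $dB/dA$ of (2) is rational over $K(x)$, and the observation applies.
- If $dA(x)=0$, then $dB(x)=0$ by (2). So $\bar B$ vanishes at $E=F(x)$. By (3), $A$ vanishes on $F^*E$, whether or not $x$ is separable. As $A\ne0$, we have $2\deg E\le m$. This gives a lift to $Y_{\deg E}$. ∎

**Corollary 3.3.** *The ideal $I$ is generated by the pushforwards of the equivariant Chow groups of the $Z_r$, the $Y_r$ and $W_0$. The $Z_r$ alone suffice if $p=0$, and suffice after inverting $p$ if $p>0$.*

*Proof.* The groups $CH_*^G(\Delta)$ are Chow groups of mixed spaces $(\Delta\times U)/G$, where $U$ is an open set with free action in a representation. Apply Proposition 3.2 to the generic point of a subvariety of such a space. The closure of the lift maps properly and birationally onto that subvariety.

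Over the perfect closure of its function field, the generic point lifts to the mixed space of some $Z_r$. The closure of this lift maps onto the subvariety with degree a power of $p$. ∎

## 4. Formulas for the relations

By Lemma 3.1, every equivariant class on $Z_r$ or $Y_r$ is pulled back from a class $\xi\in CH_G^*(\operatorname{Div}^r)$. We always take $\xi$ homogeneous. Denote its pushforward to $W$ by $\Sigma_r(\xi)\in R$ for $Z_r$, and by $\Theta_r(\xi)\in R$ for $Y_r$. Let $\xi_i\in S$ be the restriction of $\xi$ to the fixed divisor $D_i=i\cdot\infty+(r-i)\cdot0$.

Put
$$U_i=\prod_{s=0}^{2i-1}(2a+s\alpha),\qquad
V_i=\begin{cases}\displaystyle\prod_{s=0}^{pi-1}(2a+s\alpha)&p\text{ odd},\\[3mm]
\displaystyle\prod_{s=0}^{2i-1}(a+s\alpha)\prod_{s=0}^{i-1}\big(2a+(2s+1)\alpha\big)&p=2.\end{cases}$$

**Lemma 4.1.** *We have $[W_0]=\prod_{s=0}^m(a+s\alpha)$, and*
$$\Sigma_r(\xi)=\sum_{i+j=r}\frac{(-1)^i\,\xi_i\,U_iU_j^\dagger}{i!\,j!\,\alpha^r},\qquad
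\Theta_r(\xi)=\sum_{i+j=r}\frac{(-1)^i\,\xi_i\,V_iV_j^\dagger}{i!\,j!\,(p\alpha)^r}.\tag{4}$$

*Proof.* The class $[W_0]$ is the top Chern class of $H^0(L)$.

The scalars in $T$ act with positive weights on $h,A,B$. So the $T$-fixed points of $Z_r$ and $Y_r$ are the divisors $D_i$ with all sections zero. By the localization theorem for smooth $T$-varieties [EG2], the pushforward of $\xi$ is
$$\sum_i\xi_i\,\frac{c_{\rm top}(W)}{c_{\rm top}(T_i)},$$
where $T_i$ is the tangent space at the $i$-th fixed point.

The tangent space $H^0(\mathcal O_{D_i}(D_i))$ of $\operatorname{Div}^r(P)$ has weights $-\alpha,\dots,-i\alpha$ and $\alpha,\dots,j\alpha$. On $P'$ these weights are multiplied by $p$.

For $Z_r$, the tangent space along the fibre over $D$ has class $W-H^0(L^2|_{2D})$ in the representation ring. This is clear for $p\neq2$. For $p=2$, Lemma 3.1 gives the class
$$H^0(L|_D)+H^0(L(-D))+H^0(L^2(-2D)),$$
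which is the same. The product of the weights of $H^0(L^2|_{2D_i})$ is $U_iU_j^\dagger$.

For $Y_r$, the quotient of $W$ by the fibre over $E$ is $H^0(L^2|_{F^*E})$ if $p$ is odd. It is $H^0(L|_{F^*E})\oplus H^0(M|_E)$ if $p=2$. In the latter case $M$ has weight $2a+\alpha$ at $\infty$, and the cotangent weight of $P'$ there is $2\alpha$. In both cases the product of the weights at $D_i$ is $V_iV_j^\dagger$. ∎

We will evaluate polynomials at three points.

| point | $(a,\alpha)$ | $a^\dagger$ | $(\sigma,\delta)$ |
|---|---|---|---|
| $e_0$ | $(0,1)$ | $m$ | $(g+1,\ 1)$ |
| $e_1$ | $(-1,2)$ | $2m-1$ | $(2g,\ 4)$ |
| $e_2$ | $(-1,1)$ | $g$ | $(g-1,\ 1)$ |

For $i>0$, both $U_i$ and $V_i$ vanish at $e_0$ and $e_1$. If $p=2$, then $V_i$ also vanishes at $e_2$. So in each evaluation below, only the term $i=0$ of (4) survives. Write $(n)_r=n(n-1)\cdots(n-r+1)$.

First,
$$\Sigma_r(\xi)(e_0)=\xi_0(e_0)\frac{(2m)_{2r}}{r!},\qquad\Sigma_r(\xi)(e_1)=\xi_0(e_1)\frac{2^r(2m-1)_{2r}}{r!}.$$
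We have $(n)_{2r}=n(n-1)(n-2)_{2r-2}$, and $r!$ divides $(2r-2)!$. Hence
$$2m(2g+1)\mid\Sigma_r(\xi)(e_0),\qquad4g(2g+1)\mid\Sigma_r(\xi)(e_1).\tag{5}$$

For odd $p$,
$$\Theta_r(\xi)(e_0)=\xi_0(e_0)\frac{(2m)_{pr}}{p^rr!},\qquad\Theta_r(\xi)(e_1)=\xi_0(e_1)\frac{2^{(p-1)r}(2m-1)_{pr}}{p^rr!}.\tag{6}$$

For $p=2$, the even factors of $V_r^\dagger$ have product $2^r(\lfloor m/2\rfloor)_r$ at $e_0$, product $4^r(g)_r$ at $e_1$, and product $2^r(\lfloor g/2\rfloor)_r$ at $e_2$. Thus $\Theta_r(\xi)(e)$ equals $\xi_0(e)$, times an odd integer, times
$$\binom{\lfloor m/2\rfloor}{r}\ \ (e=e_0),\qquad\binom gr\ \ (e=e_1),\qquad\binom{\lfloor g/2\rfloor}r\ \ (e=e_2).\tag{7}$$

## 5. The relations from the $Z_r$

**Lemma 5.1.** *Let $\ell$ be an odd prime. If $\ell\nmid g(g+1)(2g+1)$, then $(R/I_0)_{(\ell)}=\mathbb Z_{(\ell)}$.*

*Otherwise let $N$ be the unique multiple of $\ell$ among $2g,\,2g+1,\,2g+2$. Put $e=e_1$ if $N=2g$, and $e=e_0$ in the other two cases. Then*
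$$(R/I_0)_{(\ell)}=\begin{cases}\mathbb Z_{(\ell)}[\sigma]/(N\sigma)&N\text{ odd},\\ \mathbb Z_{(\ell)}[\delta]/(N\delta)&N\text{ even}.\end{cases}$$
*Evaluation at $e$ identifies each nonzero graded piece of positive degree with $\mathbb Z_{(\ell)}/N$.*

*Proof.* After inverting 2, $R$ is the polynomial ring in $\sigma$ and $\delta$, and
$$I_0=\big((2g+1)\sigma,\ \sigma^2+gm\delta\big).$$
The presentations follow. Both generators of $I_0$ take the value $m(2g+1)$ at $e_0$, and multiples of $2g(2g+1)$ at $e_1$. So evaluation at $e$ is well defined modulo $N$. The displayed ring generator evaluates to a unit. ∎

**Lemma 5.2.** *We have $\Sigma_r(\xi)\in2^rR$.*

*Proof.* Formula (4) makes sense for all $\xi\in CH_T^*(\operatorname{Div}^r(P))$. By the projective bundle theorem, the set of tuples $(\xi_i)$ arising this way does not depend on $k$. So we may assume $p=2$.

Let $\mathcal U$ and $\mathcal V$ be the bundles on $\operatorname{Div}^r(P)$ with fibres $H^0(L|_D)$ and $H^0(L^2|_{2D})$. By localization, $\Sigma_r(\xi)=\int\xi\,c_{2r}(\mathcal V)$. The map $h\mapsto\tilde h^2$ embeds the Frobenius pullback of $\mathcal U$ as a subbundle of $\mathcal V$. This subbundle has top Chern class $2^rc_r(\mathcal U)$. Hence $\Sigma_r(\xi)\in2^rS\cap R=2^rR$. ∎

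**Proposition 5.3.** *The classes $\Sigma_r(\xi)$ generate $I_0$.*

*Proof.* First take $r=1$. The curve $P$ is the quotient of $G$ by a Borel subgroup. So $\xi\mapsto\xi_1$ identifies $CH_G^*(P)$ with $S$, and $\xi_0=\xi_1^\dagger$. From $U_1=\sigma^2+gm\delta-(2g+1)\sigma\alpha$ we get
$$\Sigma_1(1)=2(2g+1)\sigma,\qquad\Sigma_1(\alpha)=-2(\sigma^2+gm\delta).$$
For odd $g$ we have $S=R\oplus R\alpha$, and these are the generators of $I_0$ up to sign. For even $g$ we have $S=R\oplus Rt_1$ with $t_1=(\sigma-\alpha)/2$, and
$$\Sigma_1(t_1)=g(g-1)c_1^2-4gmc_2+c_1\Sigma_1(1).$$
So the classes $\Sigma_1(\xi)$ generate $I_0$.

Now let $r\ge2$, and let $f=\Sigma_r(\xi)$ have degree $d$. We show that $f\in I_0$ locally at each prime. At odd primes this follows from (5) and Lemma 5.1. At the prime 2, we use that $f\in4R$ by Lemma 5.2.

For even $g$, we have $(I_0)_{(2)}=(2c_1,4gc_2)$. Modulo $2c_1$, the class $f$ is zero if $d$ is odd, and is $nc_2^{d/2}$ for an integer $n$ if $d$ is even. At $e_1$ we have $2c_1=4g$, and $c_2=g^2-1$ is odd. So (5) gives $4g\mid n$ in $\mathbb Z_{(2)}$.

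For odd $g$, we have $(I_0)_{(2)}=(4\tau,2mc_2)$. Modulo $4\tau$, the class $f$ is again zero or $nc_2^{d/2}$. At $e_0$ we have $4\tau=2m$ and $c_2=-1$. So (5) gives $2m\mid n$. ∎

Together with Corollary 3.3, this proves
$$I=I_0\ \text{ if }p=0,\qquad I_0\subset I\ \text{ and }\ I[1/p]=I_0[1/p]\ \text{ if }p>0.\tag{8}$$

## 6. Proof of Theorem B

It remains to divide $(R/I_0)_{(p)}$ by the classes $\Theta_r(\xi)$, and by $[W_0]$ when $p=2$.

We use the following fact, valid for $1\le r\le n$:
$$v_p\binom nr\ge v_p(n)-v_p(r),\quad\text{with equality if }r\le p^{v_p(n)}.\tag{9}$$
It follows from $\binom nr=\frac nr\binom{n-1}{r-1}$, because $v_p(n-t)=v_p(t)$ for $0<t<p^{v_p(n)}$.

Put $u=v_p(n)$ and $j=\min(u,\lfloor\log_pr\rfloor)$. By (9), the element $\binom nrz^r\in\mathbb Z_{(p)}[z]$ is a multiple of $p^{u-j}z^{p^j}$. It is a unit multiple when $r=p^j$.

### (a) $p$ odd

The case $v=0$ follows from Lemma 5.1. Otherwise take $N$ and $e$ as in that lemma, with $\ell=p$. Then $v_p(N)=v$, and $r$ ranges over $1\le r\le N/p$.

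In the formula (6) for the point $e$, the multiples of $p$ in the falling factorial are $N,N-p,\dots,N-(r-1)p$. Hence
$$\Theta_r(\xi)(e)=\xi_0(e)\cdot(\text{a unit of }\mathbb Z_{(p)})\cdot\binom{N/p}r.$$
The class $\Theta_r(\xi)$ has degree $(p-1)r+\deg\xi$.

Put $z=\sigma^{p-1}$ if $N$ is odd, and $z=\delta^{(p-1)/2}$ if $N$ is even. By Lemma 5.1, modulo $I_0$ the class $\Theta_r(1)$ is a unit multiple of $\binom{N/p}rz^r$, and every $\Theta_r(\xi)$ is a multiple of it. By (9), these classes generate the same ideal as the elements $p^{v-j}z^{p^{j-1}}$ for $1\le j\le v$. This proves (a).

### The first relations for $p=2$

Expanding $V_1=a(a+\alpha)(2a+\alpha)$ gives $V_1=\theta_3-\alpha\theta_2$, where
$$\theta_2=\tfrac g4\big(3\sigma^2+(g^2-1)\delta\big),\qquad\theta_3=\tfrac14\sigma\big(\sigma^2+(3g^2-1)\delta\big).$$
The bundle $Q$ has weights $\alpha$ at $\infty$ and $-\alpha$ at $0$. So (4) gives $\Theta_1(1)=\theta_2$ and $\Theta_1(c_1(Q))=-\theta_3$. Hence $\theta_2,\theta_3\in I$.

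In general, $\Theta_r(\xi)$ has degree $2r+\deg\xi$. For the rest of this section we work over $\mathbb Z_{(2)}$.

### (b) $p=2$ and $g$ even

Here
$$\theta_2=\tfrac{g(g^2+2)}4c_1^2-g(g^2-1)c_2,\qquad\theta_3=\tfrac{3g^2}4c_1^3-(3g^2-1)c_1c_2.$$
Both leading coefficients are congruent to $g/2$ modulo 2. Thus, modulo $2c_1$, we have $\theta_3-c_1\theta_2=c_1c_2$, and $2\theta_2$ is a unit multiple of $2gc_2$. We may therefore work in
$$R_1=\mathbb Z_{(2)}[c_1,c_2]/(2c_1,\ c_1c_2,\ 2gc_2),$$
in which $I_0$ vanishes.

At $e_0$, the value $c_1=m$ is odd and $c_2=(m^2-1)/4$ is even. At $e_1$, we have $c_1=2g$ and $c_2=g^2-1$. So a homogeneous polynomial $f$ of degree $d>0$ satisfies
$$f=f(e_0)\,c_1^d+(g^2-1)^{-d/2}f(e_1)\,c_2^{d/2}\quad\text{in }R_1,\tag{10}$$
where the second term is omitted for odd $d$.

By (7) and (10), $\Theta_r(1)$ is a unit multiple of
$$\eta_r=\binom{g/2}rc_1^{2r}+\binom grc_2^r\qquad(1\le r\le g/2).$$
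If $\Theta_r(\xi)$ has degree $d>2r$, the same formulas express it as a combination of $c_1^{d-2r}\eta_r$ and, for even $d$, of $c_2^{d/2-r}\eta_r$.

The class $[W_0]$ has degree $g+2$, vanishes at $e_0$, and is odd at $e_1$. So it is a unit multiple of $c_2^{g/2+1}$. We conclude that
$$CH^*(\mathcal H_g)_{(2)}=R_1/(\eta_1,\dots,\eta_{g/2},\ c_2^{g/2+1}).$$

We simplify this using (9).

- For $r<2^{v-1}$, the coefficient $\binom{g/2}r$ is even. These $\eta_r$ generate the same ideal as the elements $2^{v-j}c_2^{2^j}$ for $0\le j\le v-2$.
- For $r=2^{v-1}$, the class $\eta_r$ is a unit multiple of $c_1^{2^v}-2c_2^{2^{v-1}}$.
- This last relation implies $c_1^{2r}=2c_2^r=0$ for $r>2^{v-1}$. So the remaining $\eta_r$ only impose $c_2^r=0$ when $\binom gr$ is odd.

The least positive $r$ with $\binom gr$ odd is $2^v$. It lies in the range $r\le g/2$ unless $g=2^v$. Finally, the ideal in (b) contains $2gc_2$: this is clear for $v\ge2$, and for $v=1$ it follows from $2c_1=0$ and $c_1^2=2c_2$. This proves (b).

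### (c) $p=2$ and $g$ odd

Here $q$ is even, $(3g^2-1)/2$ is odd, and
$$\theta_2=g(3\tau^2-qc_2),\qquad\theta_3=2\tau^3-\tfrac{3g^2-1}2\tau c_2.$$
Modulo $4\tau$, the first relation says $\tau^2+qc_2=0$. It follows that $2\tau^3=0$, so the second says $\tau c_2=0$. We may therefore work in
$$R_1=\mathbb Z_{(2)}[\tau,c_2]/(4\tau,\ 2mc_2,\ \tau^2+qc_2,\ \tau c_2).$$
In this ring $\tau^3=0$ and $2^vc_2^2=0$.

Let $\kappa$ be the even one of the integers $(g+1)/2$ and $(g-1)/2$. Put $e=e_0$ in the first case and $e=e_2$ in the second. Then $v_2(\kappa)=v$, $\tau(e)=\kappa$ and $\delta(e)=1$. So a homogeneous polynomial $f$ of degree $d\ge3$ satisfies, in $R_1$,
$$f=0\ \ (d\text{ odd}),\qquad f=f(e)\,\delta^{d/2}\ \ (d\text{ even}).\tag{11}$$

In particular $[W_0]=0$, because its degree $g+2$ is odd. By (7), $\Theta_r(\xi)(e)$ is an odd multiple of $\xi_0(e)\binom\kappa r$.

All classes $\Theta_1(\xi)$ vanish in $R_1$. In degree two they are multiples of $\theta_2$, and in higher degrees we use (11) and $\kappa\delta^2=0$.

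By (11), the remaining classes generate the same ideal as the elements $\binom\kappa rc_2^r$ for $2\le r\le m/2$. Since $2^v\le\kappa\le m/2$, (9) shows that this ideal is generated by the elements $2^{v-j}c_2^{2^j}$ for $1\le j\le v$. This proves (c), and Theorem B. ∎

## 7. Proof of Theorem A and the corollaries

The case $p=0$ is (8), so let $p>0$. The following argument is known for families of abelian varieties; compare [M, §3].

**Lemma 7.1.** *We have $(p^{2i}-1)\rho_i\in I$.*

*Proof.* The relative $H^1_{\rm dR}$ of a family of smooth proper curves in characteristic $p$ has two filtrations by subbundles [K, §2.3]. The Hodge filtration has graded pieces $\mathbb E$ and $\mathbb E^\vee$. The graded pieces of the conjugate filtration are the pullbacks of these two bundles by the absolute Frobenius.

By the splitting principle, Frobenius pullback of a bundle multiplies $c_n$ by $p^n$. Comparing the two filtrations gives $(p^{2i}-1)c_{2i}(\mathbb E\oplus\mathbb E^\vee)=0$ on $\mathcal H_g$. ∎

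**Remark 7.2.** For $g=2$ and $p=5$, the lemma gives $624\lambda_2^2=0$. But $(R/I_0)\otimes\mathbb F_5=\mathbb F_5[\lambda_1]$, with $\lambda_2=-2\lambda_1^2$, and there $624\lambda_2^2\neq0$. This shows $I\ne I_0$ without using §§3–6.

To see that the relations of Lemma 7.1 suffice, we need two elementary facts.

**Lemma 7.3.**

1. *Let $n$ integers be equidistributed modulo $p^u$, where $u=v_p(n)\ge1$. For $i\geq1$, the sum of their $2i$-th powers has valuation $u-1$ if $p-1\mid2i$, and valuation at least $u$ otherwise.*
2. *Let $\nu_i$ and $\epsilon_i$ be the power sums and elementary symmetric functions of a finite family of integers. Suppose $v_p(\nu_d/d)=u\ge0$ and $v_p(\nu_i/i)>u$ for $1\le i<d$. Then $v_p(\epsilon_d)=u$.*

*Proof.* (1) It suffices to treat one complete residue system modulo $p^u$. The case $u=1$ holds because $\mathbb F_p^\times$ is cyclic. The induction step follows from the congruence
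$$\sum_{b=0}^{p-1}(t+bp^u)^{2i}\equiv pt^{2i}+i\,p(p-1)\,t^{2i-1}p^u\equiv pt^{2i}\pmod{p^{u+1}}.$$

(2) Use $\sum\epsilon_iz^i=\exp\big(\sum(-1)^{i-1}\nu_iz^i/i\big)$. Apart from $\pm\nu_d/d$, each term contributing to $\epsilon_d$ is a product of $n\ge2$ factors $\pm\nu_i/i$ with $i<d$, divided by $n!$. Its valuation is at least $n(u+1)-(n-1)>u$. ∎

**Proof of Theorem A.** Let $J$ be the ideal described in the theorem.

We first check that $J\subset I$. By Lemma 7.1, only the further generators for $p=2$ need attention. They vanish at the prime 2 by Theorem B, and at odd primes by Lemma 5.1 and its proof.

So $I_0\subset J\subset I$. By (8), it remains to show that $J_{(p)}$ contains the relations of Theorem B. Note that $J_{(p)}$ contains every $\rho_i$. For an evaluation point $e$, put $\nu_i=\sum_{s=1}^gw_s(e)^{2i}$. The corresponding elementary symmetric functions are the integers $\rho_i(e)$.

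*Case (a).* We may assume $v\ge1$. Take $N$ and $e$ as in Lemma 5.1. Apply Lemma 7.3(1) to the following integers:

- $0,1,\dots,g$ if $N=2g+2$;
- $-g,\dots,g$ if $N=2g+1$;
- $1,3,\dots,2g-1$ if $N=2g$.

The sums of their $2i$-th powers are $\nu_i$, $2\nu_i$ and $\nu_i$ respectively. So $v_p(\nu_i)=v-1$ if $p-1\mid2i$, and $v_p(\nu_i)\ge v$ otherwise.

Let $1\le j\le v$ and $d=\varphi(p^j)/2\le g$. Then $v_p(\nu_d/d)=v-j$. For $i<d$ we have $v_p(i)\le j-1$, and $v_p(i)\le j-2$ if $p-1\mid2i$. Hence $v_p(\nu_i/i)>v-j$.

By Lemma 7.3(2), $v_p(\rho_d(e))=v-j$. By Lemma 5.1, modulo $I_0$ the class $\rho_d$ is a unit multiple of the $j$-th relation in (a).

*Case (b).* Summing the squares of the $w_s$ gives $3\rho_1=\theta_2$, for either parity of $g$. Hence $J_{(2)}$ contains the relations defining $R_1$.

At $e_0$, exactly $g/2$ of the $w_s$ are odd, so $\rho_i(e_0)\equiv\binom{g/2}i \pmod 2$. At $e_1$,
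$$\nu_i=\sum_{t=1}^{2g}t^{2i}-4^i\sum_{t=1}^gt^{2i},$$
which has valuation $v$ by Lemma 7.3(1). Lemma 7.3(2) gives $v_2(\rho_{2^j}(e_1))=v-j$ for $0\le j\le v$. By (10), $\rho_{2^j}$ is a unit multiple in $R_1$ of
$$\binom{g/2}{2^j}c_1^{2^{j+1}}+2^{v-j}c_2^{2^j}.$$
For $j\le v-1$ these are the corresponding relations in (b). They imply $c_1^{2^v+1}=0$, so the case $j=v$ gives $c_2^{2^v}=0$. This is the last relation in (b) unless $g$ is a power of 2. In that case $c_2^{g/2+1}\in J_{(2)}$ by the definition of $J$.

*Case (c).* Again $J_{(2)}$ contains the relations defining $R_1$. Take $e$ as in (11). Then $\nu_i$ is the sum of the $2i$-th powers of $2\kappa$ consecutive integers: $0,\dots,g$ if $e=e_0$, and $1,\dots,g-1$ if $e=e_2$.

Lemma 7.3 gives $v_2(\nu_i)=v$, and then $v_2(\rho_{2^j}(e))=v-j$ for $1\le j\le v$. By (11), $\rho_{2^j}$ is a unit multiple of $2^{v-j}c_2^{2^j}$ in $R_1$.

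Thus $J=I$ in all cases. Restoring $c_3$ as explained after Lemma 2.1 gives the theorem. ∎

**Proof of Corollary D.** If $p=0$ or $p\nmid g(g+1)(2g+1)$, then $I=I_0$ by (8) and Lemma 5.1.

Otherwise $(R/I_0)_{(p)}$ is nonzero in infinitely many degrees. This follows from Lemma 5.1 for odd $p$, and from $I_0\subset2R$ for $p=2$. The rings in Theorem B vanish in all large degrees, so $I\neq I_0$. ∎

**Proof of Corollary C.** For $g=2$ we have $c_i=\lambda_i$, $\rho_1=\lambda_1^2-2\lambda_2$ and $\rho_2=\lambda_2^2$. Moreover $I_0=(10\lambda_1,12\rho_1)$, which contains $120\lambda_2$. We apply Theorem A.

- For $p=2$, it adds $3\rho_1$, $15\lambda_2^2$ and $5\lambda_1\lambda_2$.
- For $p=3$, it adds $8\rho_1$ and $80\lambda_2^2$. The result is $(10\lambda_1,4\rho_1)$, since this ideal contains $40\lambda_2$.
- For $p=5$, it adds $24\rho_1$ and $624\lambda_2^2$, and $\gcd(624,120)=24$.

The remaining case is Corollary D. ∎
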